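\documentclass[fontsize=11pt,a4paper,DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{enumerate,amsthm,amsmath,amssymb,xcolor,thmtools,thm-restate,hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue,urlcolor=darkblue}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\huge Beckett--Gray Codes in\\ Infinitely Many Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
A \emph{Beckett--Gray code} is a cyclic listing of all subsets of $[n]$ in which every step either adds an element or removes the element that has been present longest. Such codes were found by computer for $5\le n\le 8$, and it was open whether they exist for infinitely many $n$. We prove that they exist for every sufficiently large power of two. The proof starts from a partition of the hypercube into isometric cycles and has three ingredients:
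\begin{itemize}
\item Any disjoint family of local reorderings of these cycles extends to a new partition. The vertices that are in the way are carried off by chains of rhombus flips.
\item A configuration on 17 vertices merges two cycles and preserves the first-in first-out rule. A hat guessing strategy places such configurations on all cycles at once.
\item The remaining components can be joined by modifications of bounded size.
\end{itemize}
The problem remains open for the other values $n\ge 9$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Can the contents of a queue run through all subsets of a set without repetition? Brett Stevens extracted this question from Samuel Beckett's play \emph{Quad}, in which four actors enter and leave the stage one at a time. A \defn{Beckett--Gray code} is a Hamiltonian cycle of the hypercube $Q_n$ that starts at the empty set and in which every removed element is the one that has been present longest~\cite{CNDS16}. For $n=2$ the cycle $\emptyset,\{1\},\{1,2\},\{2\}$ is an example. One of the known codes for $n=5$ adds or removes the elements in the order
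\[
1\,2\,1\,3\,1\,2\,4\,3\,1\,2\,1\,5\,4\,3\,2\,1\,5\,4\,5\,3\,2\,4\,3\,4\,5\,1\,5\,2\,3\,4\,1\,5 .
\]
There is no code for $n=3,4$, and there are codes for $n=5,6,7,8$~\cite{CNDS16,SW07}. To our knowledge, existence has not been decided for any $n\ge 9$. We give an infinite family.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a $k_0$ such that for every $k\ge k_0$, the hypercube of dimension $n=2^k$ has a Beckett--Gray code.
\end{restatable}

\subsection{Elementary properties}

We call the elements of $[n]$ \defn{letters}, and write $+$ for the symmetric difference and $\bar x$ for the complement of a set $x$. A directed cycle in $Q_n$ is a \defn{FIFO cycle} if each of its vertices carries a linear order of its letters, its \defn{queue}, so that every step either appends a letter at the back (a \defn{push}) or deletes the letter at the front (a \defn{pop}). A \defn{factor} is a family of FIFO cycles that partitions the vertices of $Q_n$. A Beckett--Gray code is a factor with one cycle.

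Let $x\subseteq[n]$ and let $\pi=\pi_1,\dots,\pi_n$ be an order of the letters. We say that $\pi_i$ occupies \defn{slot} $i$. The \defn{round} with start $x$ and order $\pi$ is the cycle of length $2n$ that begins at $x$ and flips the letters $\pi_1,\dots,\pi_n,\pi_1,\dots,\pi_n$ in turn. Its vertex at \defn{time} $t\in\mathbb Z_{2n}$ is the one reached after $t$ steps. The following facts are immediate from the definitions.

\begin{observation}\label{obs:basic}
\begin{enumerate}[(i)]
\item Every round is a FIFO cycle. At time $t$, its queue lists the letters that are present in the order $\pi_{t+1},\pi_{t+2},\dots,\pi_{t+n}$, with indices modulo $n$.
\item Reversing a FIFO cycle and all its queues gives a FIFO cycle.
\item A push and a pop of two distinct letters in consecutive steps can be exchanged. This changes only the vertex between them and its queue.
\end{enumerate}
\end{observation}

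The difficulty of the problem is its long memory. Exchanging two consecutive pushes forces an exchange of two pops, typically about $n$ steps later.

\subsection{Rhombic strips and the proof strategy}

Our point of view is related to the work of Akitaya, Cardinal, Felsner, Kleist, and Lauff~\cite{ACFKL25} on facet-Hamiltonian cycles. They regard an order as a maximal chain of the Boolean lattice, and an adjacent transposition as a detour around a rhombus, which trades exactly one set for another. The rhombi swept by a sequence of transpositions form a \defn{rhombic strip}. Their strip for the cyclohedron consists of the intervals of a cyclic order. Every round is a closed walk in such a strip, since its queues are intervals of the cyclic order of its pushes. Observation~\ref{obs:basic}(iii) moves the walk across one rhombus of that strip.

In~\cite{ACFKL25}, successive rhombus flips act on one chain and sweep out all sets. We let successive flips act on \emph{different} cycles, so that each cycle takes the set given up by the next one. A chain of flips then transports a set that is covered twice to a place where a set is missing. We also move one letter across many others, which resembles absorption and expulsion in~\cite{ACFKL25}. No theorem of that paper is needed.

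Here is an outline of the proof. For $n=2^k$, the hypercube has a factor made of rounds. By chains of flips, we show that the orders of some of these rounds can be prescribed on a short interval of slots. This lets us place a \emph{switch}, which merges two FIFO cycles, on any one round. Placing it disturbs other rounds, so we cannot simply repeat the construction. Instead, we let many intervals guess which switch is needed, in such a way that one of them is always right. All rounds then lie in exponentially large clusters. These leave enough room to join the clusters by modifications that are far from each other.

\subsection{Related work}

\paragraph{Beckett--Gray codes.}
Cooke, North, Dewar, and Stevens~\cite{CNDS16} enumerate the codes for $n\le 6$ and give examples for $n=7,8$. Sawada and Wong~\cite{SW07} developed a faster exhaustive search. The problem is also discussed by Knuth~\cite[Section~7.2.1.1]{K11} and in M\"utze's survey~\cite{M23}.

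\paragraph{Isometric cycles and long runs.}
Our initial factor comes from Ramras' partition of the hypercube into isometric paths~\cite{R92}. Brenner, Gregor, M\"utze, and Verciani~\cite{BGMV25} use the same factor to construct Venn diagrams and Gray codes. Their cycles are joined along 4-cycles and are not subject to the queue rule. Moving many walks in parallel so that they fill a cube is also the idea behind the streams of Goddyn and Gvozdjak~\cite{GG03}.

\paragraph{Joining cycles and guessing hats.}
Merging the cycles of a factor along a spanning tree is a standard method, see for instance the proof of the middle levels theorem in~\cite{GMN18}. The guessing rule in Section~\ref{sec:switch} is the folklore strategy of summing hat colors modulo the number of players, see~\cite{BHKL08}.

\subsection{Open problems}

\paragraph{Other dimensions.}
Theorem~\ref{thm:main} does not decide whether codes exist for all $n\ge5$. A factor made of rounds can only exist if $2n$ divides $2^n$, so other dimensions need a different starting point.

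\paragraph{Explicit codes.}
The constant $k_0$ given by our proof is very large, and we have not tried to optimize it. Is there a code for $n=16$? Is there an infinite family in which the next step can be computed from the current queue in polynomial time?

\subsection{Plan of the paper}

Section~\ref{sec:rounds} describes the initial factor and two ways of changing it. In Section~\ref{sec:embed}, we show how to prescribe orders locally. Section~\ref{sec:switch} introduces switches and places them on all rounds. In Section~\ref{sec:join}, we join the resulting clusters and prove Theorem~\ref{thm:main}.

\section{Factors made of rounds}
\label{sec:rounds}

\subsection{The standard factor}

Let $n=2^k$. The \defn{class} $c(i)$ of a letter or slot $i$ is the exponent of $2$ in $i$. The \defn{syndrome} $s(v)\in\mathbb F_2^{k+1}$ of a set $v$ records, for each class, the parity of the number of letters of that class in $v$. Sets with syndrome zero are \defn{codewords}. The \defn{standard order} is $1,\dots,n$, and an order is \defn{regular} if every slot is occupied by a letter of its own class.

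Put $p_t=\{1,\dots,t\}$ and $p_{n+t}=\overline{p_t}$ for $0\le t<n$. For $0<t<2n$, the syndromes of $p_{t-1}$ and $p_t$ differ exactly in entry $c(t)$. Hence $s(p_0),\dots,s(p_{2n-1})$ is the binary reflected Gray code, and lists every syndrome once. Every vertex can thus be written uniquely as $x+p_t$ with a codeword $x$. In other words, the rounds that start at the codewords and have the standard order form a factor, the \defn{standard factor}~\cite{R92,BGMV25}.

\subsection{Blocks, routings, and bundles}

An \defn{$h$-block} is a set of slots $B=\{a2^h+1,\dots,(a+1)2^h-1\}$. Its \defn{times} are $a2^h,\dots,(a+1)2^h-1$. We identify it with $[2^h-1]$ by a translation, which preserves classes. A \defn{pattern} is a subset of $B$, and a \defn{coset} is the set of all patterns with a given syndrome.

A pattern $x$ and an order of $B$ define a \defn{path} with $2^h$ vertices from $x$ to $B\setminus x$ in the cube on $B$. A \defn{routing} of $B$ assigns an order to every pattern so that the paths of each coset partition this cube. By the argument above, giving every pattern the standard order is a routing.

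For a set $F$ of letters, an \defn{$F$-bundle} is a maximal set of codewords that agree outside $F$. If $F$ is a block, we call the bundle a \defn{cell} of $F$. We use the same words inside a larger block, with the patterns of one of its cosets in the role of the codewords.

\begin{lemma}\label{lem:change}
\begin{enumerate}[(i)]
\item Take pairwise disjoint blocks, and choose a routing for each of their cells. In each block, give every codeword the order that the routing of its cell assigns to its pattern. The resulting rounds form a factor. The same construction inside a larger block gives a routing of that block.
\item Suppose that all rounds of an $F$-bundle have the same order, in which the letters of $F$ occupy their own slots. Permuting the letters of $F$ within their classes, in the same way in all these orders, does not change the set of vertices that the bundle occupies at any given time. The same holds inside a block.
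\end{enumerate}
\end{lemma}

\begin{proof}
(i) The patterns of a cell of $B$ form a coset. During the times of $B$, the rounds of the cell therefore fill a subcube with directions $B$. This subcube, and the vertices where each round enters and leaves it, do not depend on the routing. The second halves of the rounds fill the antipodal subcube. Disjoint blocks have disjoint times, so the changes are independent.

(ii) At a given time, the vertices of the bundle agree outside $F$. Their intersections with $F$ run through all subsets of $F$ with a certain syndrome, and this syndrome depends only on the classes of the letters flipped so far.
\end{proof}

In particular, giving all patterns of a block the same regular order is a routing.

\section{Prescribing orders by chains of rhombus flips}
\label{sec:embed}

Let $Z$ be a block inside a larger block. An order of the larger block is \defn{$Z$-local} if it is standard outside $Z$. It is \defn{tame} if it is $Z$-local, or arises from a regular order by removing at most one letter and inserting it elsewhere. A routing is tame if all its orders are.

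\begin{proposition}\label{prop:embed}
For every $z\ge1$ there are an integer $h$ and a $z$-block $Z\subset[2^h-1]$ with the following property. Let $X$ be a cell of $Z$ in $[2^h-1]$. Suppose that the patterns of a subset $X'\subseteq X$ are given $Z$-local orders whose paths are pairwise disjoint. Then this assignment extends to a tame routing of $[2^h-1]$.
\end{proposition}

We only change the coset that contains $X$. Every vertex of the cube on $[2^h-1]$ is uniquely of the form $x+p_t$ with $x$ in this coset. We call $x$ its \defn{host} and $t$ its \defn{phase}.

Suppose that the patterns in some set, the \defn{support}, receive new orders. The \defn{defect} is the formal sum of the vertices on their new paths minus the sum of the vertices on their standard paths. We obtain a routing exactly if the defect is zero. Vertices with coefficient $+1$ are \defn{surplus} vertices, and those with coefficient $-1$ are \defn{holes}. The parity of the phase alternates along every path, because all patterns of a coset have sizes of the same parity. Hence the coefficients of a defect sum to zero on the odd phases and on the even phases separately.

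\subsection{Tools}

\paragraph{Advancing and delaying.}
Let $\mu$ be a slot and let $1\le\lambda<2^{c(\mu)}$. For $1\le i\le\lambda$, the letters $\mu-i$ and $\mu+i$ have the same class, so $d_i=\{\mu-i,\mu+i\}$ has syndrome zero. Moreover,
\begin{equation}\label{eq:mirror}
p_{\mu-1-i}+\{\mu\}=d_1+\dots+d_i+p_{\mu+i}.
\end{equation}
To \defn{advance} $\mu$ by $\lambda$ for a pattern $x$, move this letter $\lambda$ slots to the left in the standard order. The path gives up its vertices of phases $\mu-\lambda,\dots,\mu-1$. By~\eqref{eq:mirror}, it gains for each $i\in[\lambda]$ the vertex with host $x+d_1+\dots+d_i$ and phase $\mu+i$.

To \defn{delay} $\mu$ by $\lambda$, move it $\lambda$ slots to the right. The path gives up its vertices of phases $\mu,\dots,\mu+\lambda-1$. It gains for each $i\in[\lambda]$ the vertex with host $x+d_1+\dots+d_i$ and phase $\mu-1-i$.

\paragraph{Shifting.}
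Let $v=x+p_t$, and let $i<t$ and $j>t+1$ be letters with $c(i)=c(t)$ and $c(j)=c(t+1)$. Exchange the letters $i$ and $t$ in the orders of $x$ and $x+\{i,t\}$. The two paths merely trade their vertices at the times $i,\dots,t-1$. Likewise, exchange $t+1$ and $j$ in the orders of $x$ and $x+\{t+1,j\}$, which affects only the times $t+1,\dots,j-1$. The defect is still zero, and the path of $x$ now enters $v$ by flipping $i$ and leaves it by flipping $j$.

Finally, transpose these two adjacent letters in the order of $x$. This rhombus flip replaces $v$ by $v+\{i,j\}$. We call the whole operation a \defn{shift} of $v$. Its support is
\[
x,\qquad x+\{i,t\},\qquad x+\{t+1,j\},
\]
and its defect has the hole $v$ and the surplus vertex $v+\{i,j\}$. If $t$ is odd, then $c(t)=c(t+2)$, so the new vertex has phase $t+2$. If $t$ is even, then $c(t+1)=c(t-1)$, so it has phase $t-2$.

All orders produced by these operations are tame.

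\subsection{Proof of Proposition~\ref{prop:embed}}

Let $h$ be large in terms of $z$, and put
\[
D=2^z,\quad o=2^{h-1},\quad m=o+4D,\quad M=o+8D,\quad L=6D,\quad Z=\{m-D+1,\dots,m-1\}.
\]
Fix a pattern $x_0\in X$.

\paragraph{Step 1: Clearing the cell.}
Give the patterns of $X'$ their prescribed orders, and advance $m$ by $D$ for all patterns of $X\setminus X'$. The vertices with hosts in $X$ and phases $m-D,\dots,m-1$ form a subcube with $2^{D-1}$ vertices. The advanced paths avoid this subcube, and the prescribed paths cross it disjointly. Hence the holes have phases in $[m-D,m-1]$,  there are at most $2^{D-1}$ of them, and the surplus vertices have phases in $[m+1,m+D]$.

The hosts of the surplus vertices are pairwise distinct and lie outside $X$. Indeed, the host $x+d_1+\dots+d_i$ differs from $x_0$ in exactly $i$ letters larger than $m$, so it determines $i$ and $x$.

\paragraph{Step 2: A pump.}
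Shifts move the surplus vertices of odd phase away from the holes, so we add a device that moves vertices in the other direction. In this step, let $d_i=\{M-i,M+i\}$ and
\[
Y=x_0+\{1,3\}+\operatorname{span}(d_2,\dots,d_{L-1}).
\]
Advance $M$ by $L$ for all patterns in $Y$, and delay it by $L$ for all patterns in $Y+d_1$. For $1\le i<L$, the advanced paths gain the vertices of phase $M+i$ with hosts in $Y+d_1$, and these are given up by the delayed paths. In the same way, the gains of the delayed paths at phase $M-1-i$ cancel against the losses of the advanced paths. What remains of the defect is
\begin{itemize}
\item $2^{L-2}$ holes of phase $M-1$, and as many of phase $M$,
\item the surplus vertices of phase $M-L-1$ with hosts in $Y+d_L$, and
\item the surplus vertices of phase $M+L$ with hosts in $Y+d_1+d_L$.
\end{itemize}
All patterns in this step differ from those in Step 1 in the letter $1$. So the hosts of all surplus vertices are pairwise distinct and lie outside the supports of both steps.

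\paragraph{Step 3: Transport.}
We pair the surplus vertices with the holes. The even surplus vertices of Step~1 are paired with the even holes of Step~1. The surplus vertices of phase $M+L$ are paired with the holes of phase $M$. The odd surplus vertices of Step~1 are paired with holes of phase $M-1$, which is possible as $2^{D-1}\le2^{L-2}$. The surplus vertices of phase $M-L-1$ are paired with all remaining odd holes. The numbers agree because the defect is balanced on each parity.

In each pair $(v,v')$, the phase of the hole $v'$ is at least $4$ larger than that of $v$ if both are odd, and at least $4$ smaller if both are even. Shift $v$, then shift the resulting vertex, and so on, until we reach a vertex $v''$ with the phase of $v'$. We call this sequence of $\ell\ge2$ shifts a \defn{chain}.

The total number of shifts is bounded in terms of $z$. Their slots $t,t+1$ lie strictly between $o$ and $o+16D$, and so have classes at most $z+3$. As $h$ is large, we can choose all their letters $i,j$ pairwise distinct, with $3<i<o$ and $j>o+16D$. Call these letters \defn{fresh}. The defects of Steps 1--3 add up to
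\begin{equation}\label{eq:defect}
\sum_{\text{chains}}\bigl([v'']-[v']\bigr),
\end{equation}
where $[v]$ denotes the vertex $v$ as a term of a formal sum.

\paragraph{Step 4: Closing up.}
For each chain, the set $v'+v''$ has syndrome zero, and its fresh letters are exactly the $2\ell$ letters used by that chain. Let $K$ be the span of these sets.

\begin{claim}\label{cl:distinct}
The patterns in the supports of Step 1, Step 2, and all shifts are pairwise distinct modulo $K$.
\end{claim}

\begin{proof}
The \defn{trace} of a pattern is the set of fresh letters in which it differs from $x_0$. Consider a chain that uses $i_1,j_1,\dots,i_\ell,j_\ell$. The three patterns in its $a$th support have the traces
\[
T,\qquad T\cup\{i_a\},\qquad T\cup\{j_a\},\qquad\text{where } T=\{i_1,j_1,\dots,i_{a-1},j_{a-1}\}.
\]
So every nonempty trace occurs only once. The patterns with empty trace are those of Steps 1 and 2 and the hosts of their surplus vertices, which are pairwise distinct. Hence all the patterns are distinct.

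Suppose that two of them differ by a nonzero element of $K$. Then the sum of their traces is the set of all letters of one or more chains. Each trace is a proper subset of the letters of one chain, so the two traces are nonempty and partition the letters of a single chain. Both meet $\{i_1,j_1\}$, and a trace that contains only one of $i_1,j_1$ is a singleton. This contradicts $\ell\ge2$.
\end{proof}

For every pattern $x$ in these supports and every $\kappa\in K$, give $x+\kappa$ the order of $x$. This is well defined by Claim~\ref{cl:distinct}. The total defect is the sum of all $K$-translates of~\eqref{eq:defect}. It vanishes, because $v'+K=v''+K$ for every chain. We have obtained a tame routing in which $X'$ has the prescribed orders. \qed

\section{Switches on all rounds}
\label{sec:switch}

\subsection{Merging two cycles}

Let $w$ be a vertex, and let $a,\dots,f$ be six letters not in $w$. A \defn{switch} with \defn{base} $w$ consists of the six directed paths, or \defn{pieces}, in the left column of Table~\ref{tab:switch}. Their 17 vertices are distinct. The first two pieces are the \defn{main pieces}.

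\begin{table}[htb]
\caption{\label{tab:switch}A switch. A word stands for the union of $w$ and its letters.}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c@{\qquad\qquad}c}
\text{before}&\text{after}\\ \hline
\emptyset\to b&\emptyset\to c\\
a\to ac\to c&a\to ab\to b\\ \hline
abd\to ab\to abe&abd\to abde\to abe\\
abcde\to abde\to abdef&abcde\to abcdef\to abdef\\
acdef\to abcdef\to abcef&acdef\to acef\to abcef\\
ace\to acef\to acf&ace\to ac\to acf
\end{array}
\]
\end{table}

A switch whose pieces lie on the cycles of a factor is \defn{live} if the queue at $w+\{a\}$ consists of $a$ followed by the queue at $w$. We also allow \defn{reversed} switches, in which all arrows are reversed. A reversed switch is live if the queue at $w+\{a\}$ is the queue at $w$ followed by $a$. A live switch \defn{links} the cycles that carry its main pieces.

\begin{lemma}\label{lem:merge}
Suppose that a factor has pairwise vertex-disjoint live switches whose links connect all its cycles. Then $Q_n$ has a Beckett--Gray code.
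\end{lemma}

\begin{proof}
Consider a live switch that links two distinct cycles. By Observation~\ref{obs:basic}(ii), we may assume that it is not reversed. Replace the left column of Table~\ref{tab:switch} by the right column. This permutes the five middle vertices, so every vertex is still covered once.

Let $u$ be the queue at $w$. The main pieces start with the queues $u$ and $au$, and end with $ub$ and $uc$. The new main pieces can therefore carry the queues $u\to uc$ and $au\to aub\to ub$. In each of the other four pieces, a push and a pop are exchanged as in Observation~\ref{obs:basic}(iii). We get a factor in which the two linked cycles are merged, while the other cycles change at most in middle vertices. No queue changes outside the middle vertices, so all other switches stay live. Now apply the switches of a spanning tree of the links one after the other.
\end{proof}

\subsection{A switch for any one pattern}

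Consider a routing of a block $B$, and a switch whose pieces lie on the paths of one coset. Let its main pieces lie on the paths of two distinct patterns $x$ and $y$. We call it a \defn{local switch between $x$ and $y$} if there is a block $Z\subseteq B$ such that
\begin{itemize}
\item $Z$ contains the six letters of the switch and no letter of its base, and
\item the orders of $x$ and $y$ put the letters of $Z$ into the slots of $Z$, and agree elsewhere.
\end{itemize}

\begin{observation}\label{obs:live}
If two rounds follow the paths of $x$ and $y$ through the same subcube and have the same order outside $B$, then their queues satisfy the condition for the local switch to be live.
\end{observation}

\begin{proof}
By Observation~\ref{obs:basic}(i), the letters outside $Z$ have the same relative order in the two queues in question. The only letter of $Z$ in these queues is $a$. It is popped later in the same passage through $Z$, and so it is at the front. If the switch is reversed, it was pushed earlier in that passage, and so it is at the back.
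\end{proof}

\begin{lemma}\label{lem:one}
There is an $h$ such that for every pattern $x$ of an $h$-block, some routing $R_x$ has a local switch between $x$ and another pattern $\varphi(x)$.
\end{lemma}

\begin{proof}
Let $Z$ be a $z$-block with $r=2^z-1$ letters, where $z$ is a large constant, and let $x$ be a pattern of $Z$. We construct six disjoint paths that start in the coset of $x$ and carry the six pieces of a switch with base $\emptyset$, with the first piece on the path of $x$. Proposition~\ref{prop:embed} then gives the lemma.

We may assume that some odd letter $b$ is not in $x$. Otherwise, we apply the construction to $Z\setminus x$ and reverse all six paths.

The path of $x$ first removes the letters of $x$, then adds $b$, and then adds the remaining letters. At most 12 letters occur in its vertices of size at most $6$. Choose five odd letters $a,c,d,e,f$ that are not among them. Every vertex of the other five pieces has size at most $6$ and contains $a$ or $c$, so these pieces avoid the path of $x$.

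We extend the five pieces to paths one at a time. A vertex is \emph{forbidden} if it lies on another piece or on a path built earlier. There are $O(r)$ forbidden vertices. Every vertex has $O(1)$ forbidden neighbors, since it has at most two neighbors on a shortest path of the cube.

Let the current piece lead from $v$ to $v'$ by flipping the odd letters $\alpha$ and $\beta$. Fix one letter in each class, other than $\alpha$ and $\beta$. Starting from $v$, flip any $\lfloor r/2\rfloor$ letters other than $\alpha,\beta$, and then flip some of the fixed letters to reach a pattern $y$ in the coset of $x$. This gives at least $2^{-z}\binom{r-2}{\lfloor r/2\rfloor}$ different patterns, so we can choose $y$ such that neither $y$ nor $Z\setminus y$ is forbidden. Join $y$ to $v$, and $v'$ to $Z\setminus y$, by uniformly random shortest paths. Together with the piece, they flip every letter once.

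Each of the two random paths has some length $\ell\ge r/3$. It visits a given vertex at distance $j$ from its start with probability at most $1/\binom{\ell}{j}$. This is $O(1/r)$ for $j\in\{1,\ell-1\}$, and $O(1/r^2)$ for $2\le j\le\ell-2$. The expected number of forbidden vertices visited is thus $O(1/r)$, and some choice avoids all of them.
\end{proof}

\subsection{Switches for all patterns at once}

\begin{proposition}\label{prop:all}
There are a $g$, a routing of a $g$-block, and a family of local switches in it such that every pattern has a switch to another pattern, and the switches of each coset are pairwise vertex-disjoint.
\end{proposition}

\begin{proof}
Take $h$, $R_x$, and $\varphi$ from Lemma~\ref{lem:one}. Let $L$ be the number of patterns of an $h$-block, and number these patterns by $\mathbb Z_L$. A \defn{group} consists of $L$ disjoint $h$-blocks, also indexed by $\mathbb Z_L$.

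We first define a graph on the tuples $(x_i)_{i\in\mathbb Z_L}$ of patterns of a group. For each tuple, let $i$ be the sum of the numbers of its entries. Join the tuple by an edge of color $i$ to the tuple obtained by replacing $x_i$ with $\varphi(x_i)$, and label this edge with the routing $R_{x_i}$. Among all tuples with given entries outside position $i$, exactly one has sum $i$. Hence the edges at a vertex have distinct colors.

The graph has no isolated vertex, so a minimal edge cover partitions its vertices into stars, each with at least one edge. A star defines a routing for every block of the group: block $i$ gets the label of the edge of color $i$ if the star has one, and the standard routing otherwise.

Let $N$ be the number of stars, and number them by $\mathbb Z_N$. Choose $g$ so that a $g$-block contains $N$ disjoint groups, indexed by $\mathbb Z_N$. For a pattern of the $g$-block, let $\sigma_j$ be the number of the star that contains its tuple in group $j$. In the blocks of group $j$, use the routings defined by the star with number
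\[
j-\sum_{j'\ne j}\sigma_{j'}.
\]
This depends only on the pattern outside group $j$, so it gives a routing by Lemma~\ref{lem:change}(i).

Consider any pattern, and let $j=\sum_{j'}\sigma_{j'}$. Group $j$ uses the routings of the star $\sigma_j$, which contains its tuple. Changing this tuple along an edge of the star changes a single $h$-block. It leaves all numbers $\sigma_{j'}$ unchanged, and hence also the routings of all $h$-blocks. The switch in the label of that edge is therefore a local switch between the two patterns of the $g$-block. We take all switches obtained in this way. Each cell of an $h$-block contains at most one of them, and distinct cells within a coset fill disjoint subcubes.
\end{proof}

\section{Joining the cycles}
\label{sec:join}

\subsection{The default factor}

Apply Proposition~\ref{prop:embed} with $z=g$, where $g$ is from Proposition~\ref{prop:all}. Call the resulting integer $H$ and the resulting $g$-block $Z$. From now on, \emph{block} means $H$-block, and tameness refers to $Z$. Let $k$ be large. The slots split into $b=n/2^H$ blocks and the $b$ multiples of $2^H$, which we call \defn{separators}.

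Using the routing of Proposition~\ref{prop:all} in every cell of $Z$ gives a routing of a block in which all orders are $Z$-local. We use it in every second block. In the other blocks, we give each pattern the order that this routing gives to its complement. By Lemma~\ref{lem:change}(i) we obtain a factor, the \defn{default factor}. Blocks of the first kind have their switches in the first half of the rounds, and blocks of the second kind have them in the second half. All these switches are pairwise vertex-disjoint, and they are live by Observation~\ref{obs:live}.

Divide the times $0,\dots,2n-1$ into 16 \defn{sectors} of $n/8$ consecutive times. For each sector, $b/16$ blocks have their switches in it. Any $n/4$ cyclically consecutive times contain a sector.

The switches of a block define its \defn{switch graph} on its patterns. This graph has no isolated vertices, and adjacent patterns have the same syndrome. Call two codewords \defn{adjacent} if they differ only in one block, along an edge of its switch graph. The components of this graph on the codewords are the \defn{clusters}. Each cluster is a Cartesian product of $b$ connected graphs with at least two vertices each.

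\subsection{Slides}

Consider the round of a codeword $x$ in the standard factor. Take two of its steps that have the same class $c\le k-2$ and are cyclically consecutive within that class, so that their distance is $2^{c+1}\le n/2$. Let $i$ and $j$ be their slots. Suppose that one of the two steps is a push, the other is a pop, and all steps between them are pops. We then call the change from $x$ to $x+\{i,j\}$ a \defn{slide}, and the slots of the steps in between its \defn{stretch}. The reverse of a slide is a slide. It is equally good if all steps in between are pushes, because the same slots are all pops $n$ steps later.

\begin{lemma}\label{lem:slides}
Any two codewords are connected by a sequence of slides.
\end{lemma}

\begin{proof}
We show by induction on $c=0,\dots,k-1$ that any two codewords that agree on all classes $\ge c$ are connected. The case $c=0$ is trivial. The case $c=k-1$ is the lemma, since the letters $n/2$ and $n$ are alone in their classes and belong to no codeword.

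Assume the statement for some $c\le k-2$. Between two consecutive steps of class $c$ there is exactly one step of a higher class, and every lower class has a slot outside this stretch. By induction, we can change the lower classes so that all steps in the stretch have the type of that one step, using the outside slots to keep the parities.

Write the letters of class $c$ of a codeword as a binary word. We have just shown that we can exchange two adjacent unequal bits of this word. We can also flip its first and last bit if they are equal, since the last step of class $c$ in the first half of the round and the first such step in the second half then have opposite types. If the word has at least two ones, we can thus move ones to both ends and delete them. Its weight is even, so it can be reduced to zero without changing higher classes. This gives the statement for $c+1$.
\end{proof}

\subsection{Realizing a slide by equal queues}

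Fix a slide from $x$ to $x'=x+\{i,j\}$. Let $F$ be the union of the blocks and separators that contain the slots $i$, $j$, $i+n/2$, and $j+n/2$, modulo $n$. Then $|F|\le2^{H+2}$. The set $F$ is invariant under adding $n/2$, and this map preserves the classes of its slots.

A \defn{plan} is either a choice of a tame routing for each block in $F$, or a permutation of the letters of $F$ within their classes. The number of plans is bounded independently of $n$. The routings of the default factor form the \defn{default plan} $P_0$, and the identity permutation is the \defn{standard plan}.

By Lemma~\ref{lem:change}, we can apply a plan to an $F$-bundle of the default factor, keeping the default orders outside $F$, without changing the set of vertices that the bundle covers. The set of paths that its rounds follow through a block outside $F$ does not change either.

A \defn{state} is a pair $(\xi,P)$ of a set $\xi\subseteq F$ with the same syndrome as $x\cap F$ and a plan $P$. For a codeword $y$ with $y\cap F=x\cap F$, let $R_y(\xi,P)$ be the round that starts at $(y\setminus F)\cup\xi$ when $P$ is applied to the bundle of $y$. Two states are \defn{close} in a sector if, for every such $y$ that agrees with $x$ on the stretch, their rounds have the same vertices and queues at all times of the sector.

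\begin{lemma}\label{lem:states}
In the graph that joins two states if they are close in some sector, every state is connected to a state of the default plan, and $(x\cap F,P_0)$ is connected to $(x'\cap F,P_0)$.
\end{lemma}

\begin{proof}
We use three kinds of close pairs.

\emph{Moving a letter.} Suppose that two states have the same $\xi$, and that their orders differ by moving at most one letter within a block. Their rounds coincide outside the two passages through that block. On one of the two arcs between the passages, the letter is absent, and so the queues agree. Hence the states are close.

Now take a state whose plan consists of tame routings, and treat the blocks of $F$ one at a time, keeping the routings of the others. If the order of $\xi$ in the block is $Z$-local, turn it into the standard order by adjacent transpositions in $Z$. By Proposition~\ref{prop:embed} with $|X'|=1$, each intermediate order is assigned to this pattern by some tame routing. Otherwise, moving at most one letter makes the order regular, and using this regular order for all patterns is a tame routing. In the end, the order on $F$ is regular, and so it also arises from a permutation plan. In particular, this process connects $(\xi,P_0)$ to the state of the standard plan with the same $\xi$.

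\emph{Renaming two letters.} Take a state of a permutation plan, and two letters of $F$ of the same class whose slots have distance at least $n/4$ modulo $n$. Exchanging the names of the two letters throughout the round gives another state of a permutation plan. The four flips of these letters cut the round into four arcs of at least $n/4$ times each. On one of the arcs both letters are absent, so the two states are close.

If two slots $s,s'$ of $F$ have the same class and distance less than $n/4$, then $s+n/2$ is a slot of $F$ of that class with distance at least $n/4$ from both. Renamings therefore generate all permutations within classes, and connect every state of a permutation plan to a state of the standard plan. They preserve which steps are pushes and which are pops. This proves the first assertion.

\emph{Exchanging the ends of the stretch.} Take the state of the standard plan with $\xi=x\cap F$. Exchange the two steps at the ends of the stretch, in both passages through it. The result is a state of the permutation plan that transposes $i$ and $j$, and the two rounds coincide outside these passages.

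Every block outside $F$ is contained in the stretch or disjoint from it, so in one of the passages all steps of the stretch are pops. During the following $n/2$ times, no letter of the stretch is present, and exactly one of $i$ and $j$ is. By Observation~\ref{obs:basic}(i) the queues agree at these times, so the states are close. In the new state, push and pop are interchanged exactly in the slots $i$ and $j$. Renamings thus connect it to the state of the standard plan with $\xi=x'\cap F$. This proves the second assertion.
\end{proof}

\subsection{Islands}

We now place all plans near $x$, so that close states are linked by switches. Choose pairwise distinct blocks outside $F$:
\begin{itemize}
\item for every plan $P$, a block $\alpha_P$ disjoint from the stretch, and
\item for every ordered pair $(P,P')$ of distinct plans and every sector $\sigma$, a block $\beta_{P,P',\sigma}$ that has its switches in $\sigma$.
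\end{itemize}
This is possible for large $k$. In each chosen block, fix a neighbor of the pattern of $x$ in the switch graph. For a set $S$ of chosen blocks, let $x^S$ arise from $x$ by passing to these neighbors in the blocks of $S$, and let $\mathcal B(S)$ be the $F$-bundle of $x^S$. Apply the plan $P$ to $\mathcal B(\{\alpha_P\})$. For each $\beta=\beta_{P,P',\sigma}$, apply $P'$ to the three bundles
\begin{equation}\label{eq:bridge}
\mathcal B(\{\alpha_P,\beta\}),\qquad
\mathcal B(\{\alpha_P,\beta,\alpha_{P'}\}),\qquad
\mathcal B(\{\beta,\alpha_{P'}\}).
\end{equation}
All these bundles are distinct. Their union is the \defn{island} of the slide, and $x$ is its \defn{center}. The bundle $\mathcal B(\emptyset)$ contains $x$ and $x'$, and is not part of the island.

There is a constant $C$, independent of $n$, such that every island has at most $C$ codewords, and these and the codewords of $\mathcal B(\emptyset)$ have Hamming distance at most $C$ from the center. Put
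\[
d=2(C+2^H),\qquad \Delta=2C+(d+1)2^H .
\]

\begin{lemma}\label{lem:far}
For each pair of distinct clusters that are joined by a slide, we can choose one such slide, so that all centers have pairwise distance more than $\Delta$.
\end{lemma}

\begin{proof}
We choose the slides one at a time. Let $x$ and $x'$ be the ends of a slide between the next two clusters, and let $\Gamma$ be the cluster of $x$. At least $b/2-4$ blocks are disjoint from $F$ and from the stretch. In each of them, we may replace the common pattern of $x$ and $x'$ by a neighbor in the switch graph. This gives at least $2^{b/2-4}$ possible centers for a slide between the same two clusters.

A cluster is specified by a component of the switch graph for each block, and a bit for each separator. Hence only $n^{O(1)}$ clusters come within distance $\Delta$ of $\Gamma$, and each of them is joined by slides to only $n^{O(1)}$ clusters. So there are $n^{O(1)}$ earlier centers within distance $\Delta$ of $\Gamma$, and they exclude $n^{O(1)}$ possibilities. Since $b$ is linear in $n$, a possible center remains.
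\end{proof}

We use the fact that a Cartesian product of $d$ connected graphs, each with at least two vertices, is $d$-connected. This follows from Sabidussi's theorem that the connectivity of a Cartesian product of two such graphs is at least the sum of their connectivities~\cite{S57}.

\mainthm*

\begin{proof}
Build the islands of all slides chosen in Lemma~\ref{lem:far}. They are pairwise disjoint, so the result is a factor. We show that the switches of the default factor that are still present and live connect all its rounds. The theorem then follows from Lemma~\ref{lem:merge}.

The paths in a cell of a block $\beta$ can only be changed by an island whose set $F$ contains $\beta$. In that case, the whole cell belongs to that island. Consequently, the switches of a cell of $\beta$ are still present if the cell contains a codeword that lies in no island, or in an island whose set $F$ is disjoint from $\beta$.

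\begin{claim}\label{cl:island}
Every round of an island is connected by links to a round outside all islands. The rounds of the two ends $x$ and $x'$ of its slide lie outside all islands and are connected by links.
\end{claim}

\begin{proof}
Suppose that $S$ and $S'$ differ in one block, and that $\mathcal B(S)$ and $\mathcal B(S')$ have the same plan $P$. Then $R_{x^S}(\xi,P)$ and $R_{x^{S'}}(\xi,P)$ are linked for every $\xi$, by Observation~\ref{obs:live}. Represent each state $(\xi,P)$ by its round in $\mathcal B(\{\alpha_P\})$. Following the three bundles in~\eqref{eq:bridge} and then passing to $\mathcal B(\{\alpha_{P'}\})$, we see that every round of the island is connected to the representative of its state.

Let $(\xi,P)$ and $(\xi',P')$ be distinct states that are close in a sector $\sigma$. Then $P\ne P'$, since the rounds of one plan are disjoint. Put $S=\{\alpha_P\}$ and $S'=\{\alpha_P,\beta\}$, where $\beta=\beta_{P,P',\sigma}$. By Observation~\ref{obs:live}, the rounds $R_{x^S}(\xi',P')$ and $R_{x^{S'}}(\xi',P')$ carry the main pieces of a switch in $\beta$, with queues that make it live. The second of these rounds belongs to our factor. The first has the same vertices and queues throughout $\sigma$ as $R_{x^S}(\xi,P)$, which also belongs to our factor. So this switch links $R_{x^S}(\xi,P)$ to $R_{x^{S'}}(\xi',P')$. It follows that the representatives of close states are connected.

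Finally, $\mathcal B(\emptyset)$ meets no island, by the choice of $\Delta$, and so it has the default plan. Its rounds are linked to the corresponding representatives in $\mathcal B(\{\alpha_{P_0}\})$. Both assertions now follow from Lemma~\ref{lem:states}.
\end{proof}

\begin{claim}\label{cl:cluster}
The rounds of a cluster that lie outside all islands are connected by links.
\end{claim}

\begin{proof}
Adjacent codewords outside all islands are still linked. Take a path in the cluster between two codewords outside all islands. Adjacent codewords have distance less than $2^H$, so each maximal subpath of island codewords lies in a single island, say with center $x$. The codewords $u$ and $u'$ just before and after this subpath are within distance $C+2^H$ of $x$. They therefore agree outside some set of $d$ blocks.

The codewords of the cluster that agree with $u$ outside these blocks induce a $d$-connected graph. They are within distance $C+(d+1)2^H$ of $x$, so none of them belongs to another island. At most $C<d$ of them belong to the island of $x$. Hence $u$ and $u'$ are connected by a path that avoids all islands.
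\end{proof}

By Lemma~\ref{lem:slides}, the chosen slides connect all clusters. Claims~\ref{cl:island} and~\ref{cl:cluster} thus show that the links connect all rounds of the factor.
\end{proof}

\end{document}
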